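\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\bydef}{:=}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dl}{\mathrm{dl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
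\numberwithin{equation}{section}

\begin{document}

\title[Gradings with trivial identity component]{Gradings on Lie algebras with trivial identity component\\ and a subexponential bound in Kreknin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Lie algebras, of any dimension and over any commutative ring, that have a group grading with trivial identity component. Kreknin proved in 1963 that, if the group is cyclic of order $n$, then the algebra is solvable, with a bound on the derived length that is exponential in $n$. We obtain the bound $2^{O(\sqrt{n\log n})}$ for every $n$. More generally, if the group contains no $\ZZ_p\times\ZZ_p$ (a condition made necessary by the Pauli gradings) and there are $d$ nonzero components, then the derived length is at most $(d+1)^{9\sqrt d}$. If the torsion of the group is bounded, we get a bound that is polynomial in $d$.
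\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

Let $G$ be a group with identity element $e$. A \emph{$G$-grading} on a Lie algebra $\cL$ is a decomposition
\[
\cL=\bigoplus_{g\in G}\cL_g\quad\text{with}\quad[\cL_g,\cL_h]\subset\cL_{gh}\;\text{ for all }g,h\in G,
\]
and its \emph{support} is the set of $g$ with $\cL_g\ne0$. This paper is about gradings with $\cL_e=0$, which are sometimes called \emph{special}.

Such gradings are conspicuous in the classification of fine gradings on simple Lie algebras: see \cite{EKmon,DEK} for the complex case, and the work of Elduque, Kochetov and Rodrigo-Escudero \cite{EKR} for the classical real forms. The basic example is the Pauli grading on $\mathfrak{sl}_p(\CC)$ by $\ZZ_p\times\ZZ_p$, where $p$ is a prime. Another is the grading on $\mathfrak{so}(n_+,n_-)$ by $\ZZ_2^{n_++n_--1}$ that appears in \cite{EKR}. In all special gradings on these algebras, the group contains some $\ZZ_p\times\ZZ_p$. We consider the opposite situation, where the group has no such subgroup. Then a special grading with finite support forces the algebra to be solvable, and the problem is to find out how large its derived length can be.

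For finite-dimensional algebras in characteristic $0$, solvability goes back to Borel and Mostow \cite{BM}. Higman \cite{Hig} proved that a Lie ring with a special grading by a group of prime order is nilpotent of bounded class. For an arbitrary $n$, Kreknin \cite{Kre} proved that a $\ZZ_n$-graded Lie ring with $\cL_0=0$ is solvable of derived length at most $2^{n-1}-1$. The least possible bound $k(n)$ is known as \emph{Kreknin's function}. It enters the theory of finite $p$-groups with an automorphism that has few fixed points (see \cite{Khu}), where the relevant values of $n$ are prime powers. Shalev \cite{Sha} observed that Kreknin's argument gives the bound $2^{d-1}-1$ if there are only $d$ nonzero components, and that it works for all abelian groups with cyclic torsion. Further extensions can be found in \cite{Moe,Mak}.

It has been conjectured that $k(n)\le n-1$, and this has been confirmed for $n\le 7$ (see \cite[\S 3]{MoeNote} for references). However, as far as we know, all published bounds that hold for every $n$ are exponential. Our goal is to get below the exponential. We do this in three settings:

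\smallskip

\noindent$\bullet$\quad $G$ is cyclic of order $n$. Theorem \ref{th:cyclic} states that
\[
k(n)\le n\cdot 4^{\sqrt{n\log_2 n}}\quad\text{for all }n\ge2.
\]

\smallskip

\noindent$\bullet$\quad $G$ is any group that contains no $\ZZ_p\times\ZZ_p$, and the support has $d$ elements. Theorem \ref{th:general} bounds the derived length by $(d+1)^{9\sqrt d}$. The Pauli gradings show that the hypothesis on $G$ cannot be weakened.

\smallskip

\noindent$\bullet$\quad In addition, the torsion elements of $G$ have order at most $q$. Theorem \ref{th:torsion} bounds the derived length by $d(d+1)^{2\sqrt q}$, which is a polynomial bound for each fixed $q$.

\smallskip

These results do not prove the linear conjecture, nor do they give a polynomial bound for $k(n)$.

All three follow from one inequality, Theorem \ref{th:main}. To explain it, let $G=\ZZ_n$. Kreknin's proof shows that a suitable term of the derived series lies in the subalgebra generated by $\cL_{-1},\ldots,\cL_{-s}$, by downward induction on $s$, and each step doubles the index of that term. We use this induction only for the last $g$ steps (Section \ref{se:shortening}). To reach $s=g$, we remove the other generators by a different procedure, in which the costs are added rather than doubled (Section \ref{se:arc}). It rests on two facts proved in Section \ref{se:lemmas}: a nilpotency bound for modules with finite support over a torsion-free group, which we apply to a truncated loop module, and a lemma on stabilizers. The new procedure takes about $g^{n/g}$ steps, and the choice $g\approx\sqrt{n\log n}$ balances the two parts. Applications to automorphisms are given at the end of Section~\ref{se:bounds}.

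Throughout the paper, algebras and modules are over an arbitrary commutative unital ring, so Lie rings are included. We write $\cL^{(0)}=\gamma_1(\cL)=\cL$,
\[
\cL^{(i+1)}=[\cL^{(i)},\cL^{(i)}]\quad\text{and}\quad\gamma_{i+1}(\cL)=[\cL,\gamma_i(\cL)].
\]
The derived length $\dl(\cL)$ is the least $i$ with $\cL^{(i)}=0$. Recall that $\cL^{(i)}\subset\gamma_{2^i}(\cL)$. Abelian grading groups will be written additively.

\section{Generalities on gradings}\label{se:generalities}

In this section we reduce the problem to gradings by $\ZZ\times\ZZ_q$. Both lemmas are standard; our proof of the first follows \cite[\S 3]{Moe}.

\begin{lemma}\label{lm:commute}
If a Lie monomial in homogeneous elements $x_1,\ldots,x_n$ of a $G$-graded Lie algebra is nonzero, then their degrees $g_1,\ldots,g_n$ commute with each other.
\end{lemma}

\begin{proof}
By the Jacobi identity, a monomial is a linear combination of left-normed monomials in the same elements, and these can be taken to start with any prescribed $x_i$. So we may assume that $[x_1,\ldots,x_n]\ne0$, and we use induction on $n$. For $n=2$, note that $[x_1,x_2]\in\cL_{g_1g_2}\cap\cL_{g_2g_1}$.

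Let $n\ge3$. By induction, $g_1,\ldots,g_{n-1}$ commute, and $g_n$ commutes with $g_1g_2$ and $g_3,\ldots,g_{n-1}$. Also, some left-normed monomial starting with $x_n$ is nonzero. Deleting its last entry, we see that $g_n$ commutes with at least one of $g_1$ and $g_2$, and hence with both.
\end{proof}

\begin{lemma}\label{lm:reduction}
Let $G$ be a group that contains no subgroup $\ZZ_p\times\ZZ_p$ with $p$ prime. Let $\cL$ be a $G$-graded Lie algebra with $\cL_e=0$ and $d<\infty$ nonzero components. If $\cL^{(\kappa)}\ne0$, then there exist an integer $q\ge 1$, which is the order of an element of $G$, and a $\ZZ\times\ZZ_q$-graded Lie algebra $\cM$ with $\cM_0=0$, at most $d$ nonzero components and $\cM^{(\kappa)}\ne0$.
\end{lemma}

\begin{proof}
Some iterated commutator of $2^\kappa$ homogeneous elements, of the shape that defines $\cL^{(\kappa)}$, is nonzero. By Lemma \ref{lm:commute}, their degrees generate an abelian subgroup $H$. Its torsion subgroup is cyclic by hypothesis, so $H\simeq\ZZ^r\times\ZZ_q$. Let $\cM=\bigoplus_{h\in H}\cL_h$. Choose a homomorphism $\ZZ^r\to\ZZ$ such that the resulting map $H\to\ZZ\times\ZZ_q$ is injective on the finite set formed by $e$ and the support of $\cM$. This map induces the desired grading on $\cM$.
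\end{proof}

\section{Graded modules and stabilizers}\label{se:lemmas}

\subsection{Modules with finite support}

For a module $\cV$ over a Lie algebra $\cK$, we denote by $\cK^i\cV$ the span of all $x_1\cdots x_iv$ with $x_j\in\cK$ and $v\in\cV$, so $\cK^0\cV=\cV$. The next lemma is modeled on the bound $2^d-1$ of Dlab and Ringel \cite{DR} for the Loewy length of a quasi-hereditary algebra with $d$ simple modules.

\begin{lemma}\label{lm:module}
Let $\cK$ be a Lie algebra graded by a totally ordered abelian group, with $\cK_0=0$. If $\cV$ is a graded $\cK$-module with at most $d$ nonzero components, then $\cK^{2^d-1}\cV=0$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $\cV=0$ being trivial. Write $\cK=\cK_-\oplus\cK_+$ according to the sign of the degree. Let $\tau$ be the largest element of the support of $\cV$, and set
\[
\cV'=\sum_{i\ge0}\cK_-^i\cV_\tau\quad\text{and}\quad\cV''=\sum_{i\ge1}\cK_-^i\cV_\tau.
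\]
We claim that $\cK\cV'\subset\cV''$. This is clear for $\cK_-$. We prove that $\cK_+\cK_-^i\cV_\tau\subset\cV''$ by induction on $i$, starting from $\cK_+\cV_\tau=0$. For homogeneous $x\in\cK_+$ and $y\in\cK_-$, and for $u\in\cK_-^{i-1}\cV_\tau$, we have
\[
xyu=[x,y]u+yxu.
\]
Since $\cK_0=0$, the element $[x,y]$ lies in $\cK_-$ or in $\cK_+$. Hence both terms belong to $\cV''$, which proves the claim.

Thus $\cV'$ and $\cV''$ are graded submodules. Neither $\cV/\cV'$ nor $\cV''$ has $\tau$ in its support, so the induction hypothesis applies to both. With $r=2^{d-1}-1$, we get $\cK^r\cV\subset\cV'$, then $\cK^{r+1}\cV\subset\cV''$, and finally $\cK^{2r+1}\cV=0$.
\end{proof}

In particular, if $\cK$ itself has at most $d$ nonzero components, then the adjoint module gives $\gamma_{2^d}(\cK)=0$, and so $\dl(\cK)\le d$.

\subsection{Stabilizers}

Let $\cL$ be graded by an abelian group $G$. For $A\subset G$, we denote by $\langle A\rangle_\cL$ the subalgebra generated by the components $\cL_a$, $a\in A$. It is a graded subalgebra.

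\begin{lemma}\label{lm:stabilizer}
Assume $\cL_0=0$. Let $\cM$ and $\cN$ be graded ideals of $\cL$, let $b\in G$, and let $\cU$ be a submodule of $\cL_b$ over the ground ring. Suppose that $A\subset G$ satisfies
\begin{enumerate}
\item[(i)] $[\cL_a,\cM_{b-a}]\subset\cU$ for all $a\in A$;
\item[(ii)] $\cN\subset\langle A\cup\{b\}\rangle_\cL$.
\end{enumerate}
Then $[\cN,\cM]_b\subset\cU$.
\end{lemma}

\begin{proof}
Let $\cT$ be the set of all $x\in\cL$ such that, for every $y\in\cM$, the component of degree $b$ of $[x,y]$ lies in $\cU$. Since $\cM$ is an ideal, the identity
\[
[[x,x'],y]=[x,[x',y]]-[x',[x,y]]
\]
shows that $\cT$ is a subalgebra. It contains $\cL_a$ for $a\in A$ by (i). It also contains $\cL_b$, because $\cM_0=0$. Hence it contains $\cN$ by (ii).
\end{proof}

The point of this lemma is that no condition is imposed on $\cL_b$: we gain one generating component for free.

\section{Generation by an arc of degrees}\label{se:arc}

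\subsection{Notation}

In this section and the next, $G=\ZZ\times\ZZ_q$ and $X$ is a fixed finite subset of $G\smallsetminus\{0\}$, with $d\bydef|X|\ge1$. We call a $G$-graded Lie algebra \emph{admissible} if its support is contained in $X$. Graded subalgebras of admissible algebras are admissible. The reader interested only in $k(n)$ can take $q=n$ and $X=\{0\}\times(\ZZ_n\smallsetminus\{\bar0\})$.

For an integer $j$, let $X[j]$ be the set of elements of $X$ whose second coordinate is $\bar\jmath$, and let $d_j\bydef|X[j]|$. For an admissible $\cL$, put $\cL[j]\bydef\bigoplus_{a\in X[j]}\cL_a$. The \emph{arcs} of the title are the sets
\[
B_s\bydef X[0]\cup X[-1]\cup\cdots\cup X[-s],\qquad 0\le s\le q-1.
\]

\begin{df}
For $A\subset X$, let $f(A)$ be the least $\kappa\ge0$ such that $\cL^{(\kappa)}\subset\langle A\rangle_\cL$ for all admissible $\cL$, or $\infty$ if there is no such $\kappa$.
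\end{df}

Clearly $f(X)=0$, and our task is to bound $f(\varnothing)$.

Now fix an integer $g$ with $0\le g\le q-1$, and set
\[
m\bydef q-1-g,\qquad B\bydef B_g,\qquad Y\bydef X\smallsetminus B.
\]
For $a\in X$, let $\ell(a)$ be the representative of the second coordinate of $a$ in the interval $[-g,m]$. Thus $\ell(a)\le0$ for $a\in B$ and $\ell(a)\ge1$ for $a\in Y$.

\subsection{A truncated loop module}\label{sse:loop}

Let $\cL$ be admissible and let $A\subset Y$. Put
\[
\cS=\langle B\cup A\rangle_\cL\quad\text{and}\quad\cW=\cL/\cS.
\]
Then $\cW$ is a graded $\cS$-module whose support is contained in $Y\smallsetminus A$. The action of $\cS$ on $\cW$ need not be nilpotent, because it can go around the circle $\ZZ_q$ indefinitely. We will discard the part of the action that crosses the arc $B$.

Consider the usual loop algebra and loop module (see e.g.\ \cite[Chapter 8]{Kac}):
\[
\wh\cS=\bigoplus_{(z,j)\in\ZZ^2}\cS_{(z,\bar\jmath)}t^j\quad\text{and}\quad
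\wh\cW=\bigoplus_{(z,j)\in\ZZ^2}\cW_{(z,\bar\jmath)}t^j .
\]
Let $\cK$ be the subalgebra of $\wh\cS$ generated by the spaces $\cL_at^{\ell(a)}$ with $a\in B\cup A$. It is $\ZZ^2$-graded, and $\cK_{(0,0)}=0$.

Denote by $\wh\cW^{>i}$ the sum of the components of $\wh\cW$ with $j>i$. The components with $j\in[-g,0]$ or $j\in[m+1,q]$ are zero, and a generator of $\cK$ lowers $j$ by at most $g$. Therefore, $\wh\cW^{>0}$ and $\wh\cW^{>q}$ are $\cK$-submodules. The quotient
\[
\cV\bydef\wh\cW^{>0}/\wh\cW^{>q}
\]
has the components $\cW_ct^{\ell(c)}$, $c\in Y$, so we may identify it with $\cW$ as a module over the ground ring. Under this identification, for $a\in B\cup A$, $c\in Y$, $x\in\cL_a$ and $w\in\cW_c$, we have
\begin{equation}\label{eq:truncated}
(xt^{\ell(a)})\,w=\begin{cases}
xw&\text{if }1\le\ell(a)+\ell(c)\le m,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $\cV^i\bydef\cK^i\cV$. These are graded submodules of $\cW$ over the ground ring. Ordering $\ZZ^2$ lexicographically, we get from Lemma \ref{lm:module} that
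\begin{equation}\label{eq:vanish}
\cV^{2^d-1}=0.
\end{equation}

\subsection{Exchanging generators}

For $A\subset Y$ and $b\in Y\smallsetminus A$, define
\[
A_b\bydef\{a\in A\mid\ell(a)\le\ell(b)+g\}\cup\{b\}.
\]
In other words, we add $b$ to $A$, but give up the elements that are more than $g$ places beyond $b$.

\begin{proposition}\label{pr:exchange}
For any proper subset $A$ of $Y$, we have
\[
f(B\cup A)\le d+\max_{b\in Y\smallsetminus A}f(B\cup A_b).
\]
\end{proposition}

\begin{proof}
Let $\kappa$ be the maximum on the right-hand side, which we may assume to be finite. Let $\cL$ be admissible and put $\cN=\cL^{(\kappa)}$. We use the notation of Subsection~\ref{sse:loop}, and denote images in $\cW$ by a bar. We claim that, for any graded ideal $\cM$ of $\cL$,
\begin{equation}\label{eq:push}
\wb{\cM}\subset\cV^i\quad\Longrightarrow\quad\wb{[\cN,\cM]}\subset\cV^{i+1}.
\end{equation}

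It is enough to check this in each degree $b\in Y\smallsetminus A$, since the other components of $\cW$ are zero. Let $\cU$ be the preimage in $\cL_b$ of the component of degree $b$ of $\cV^{i+1}$. Note that $\cS_b\subset\cU$. We will apply Lemma \ref{lm:stabilizer} to the set $B\cup(A_b\smallsetminus\{b\})$. Its condition (ii) holds by the choice of $\kappa$.

To verify (i), take $a$ in this set, and let $c=b-a$ and $j=\ell(b)-\ell(a)$. The second coordinate of $c$ is $\bar\jmath$. If $a\in B$, then $1\le j\le m+g=q-1$. If $a\in A_b\smallsetminus\{b\}$, then $-g\le j\le m-1$ by the definition of $A_b$. We may assume $c\in X$, as otherwise $\cM_c=0$. There are two cases:

\smallskip

\noindent$\bullet$\quad $1\le j\le m$. Then $c\in Y$, $\ell(c)=j$ and $\ell(a)+\ell(c)=\ell(b)\in[1,m]$. For $x\in\cL_a$ and $y\in\cM_c$, equation \eqref{eq:truncated} gives
\[
\wb{[x,y]}=(xt^{\ell(a)})\,\bar y\in\cK\cV^i=\cV^{i+1}.
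\]

\noindent$\bullet$\quad $-g\le j\le0$ or $m+1\le j\le q-1$. Then $c\in B$, so $\cM_c\subset\cS$. Since $\cL_a\subset\cS$ too, we have $[\cL_a,\cM_c]\subset\cS_b$.

\smallskip

In both cases $[\cL_a,\cM_c]\subset\cU$, which proves \eqref{eq:push}.

The terms $\gamma_i(\cN)$ are graded ideals of $\cL$. By induction, \eqref{eq:push} gives $\wb{\gamma_{i+1}(\cN)}\subset\cV^i$ for all $i\ge 0$. In view of \eqref{eq:vanish}, we conclude that
\[
\cL^{(\kappa+d)}=\cN^{(d)}\subset\gamma_{2^d}(\cN)\subset\cS.\qedhere
\]
\end{proof}

The set $A_b$ may be much smaller than $A$, so we need a different measure of progress. Split $\{1,\ldots,m\}$ into consecutive intervals $I_1<\cdots<I_r$ with at most $g+1$ elements each, where
\begin{equation}\label{eq:r}
r=\Bigl\lceil\frac{m}{g+1}\Bigr\rceil=\Bigl\lceil\frac{q}{g+1}\Bigr\rceil-1<\frac{q}{g+1}.
\end{equation}
Let $Y_i\bydef\{a\in Y\mid\ell(a)\in I_i\}$ and $D_i\bydef|Y_i|$.

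\begin{corollary}\label{cor:arc}
We have $f(B_g)+d\le d\prod_{i=1}^r(D_i+1)$.
\end{corollary}

\begin{proof}
Attach to each $A\subset Y$ the vector
\[
w(A)=\bigl(|A\cap Y_1|,\ldots,|A\cap Y_r|\bigr).
\]
There are $P=\prod_i(D_i+1)$ such vectors. We order them lexicographically, so the largest one is attained only at $A=Y$, where $f(B\cup Y)=0$.

If $b\in Y_i\smallsetminus A$, then all $a\in Y_1\cup\cdots\cup Y_i$ satisfy $\ell(a)\le\ell(b)+g$. Hence $w(A_b)$ has the same first $i-1$ entries as $w(A)$, and its $i$-th entry is larger by $1$. Thus $w(A_b)>w(A)$. By Proposition \ref{pr:exchange} and downward induction, $f(B\cup A)$ is at most $d$ times the number of vectors greater than $w(A)$. For $A=\varnothing$, this gives $f(B)\le d(P-1)$.
\end{proof}

\section{Shortening the arc}\label{se:shortening}

For cyclic grading groups, the next result is essentially the inductive step of Kreknin \cite{Kre}. In general, the set $X[-s]$ can be large, and removing its elements one at a time by his method would cost a factor $2^{d_{-s}}$. The lemmas of Section \ref{se:lemmas} reduce this factor to $d_{-s}+1$.

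\begin{proposition}\label{pr:shortening}
For $1\le s\le q-1$, we have
\[
f(B_{s-1})+d\le(d_{-s}+1)\bigl(f(B_s)+d\bigr).
\]
\end{proposition}

\begin{proof}
Put $h=f(B_s)$, which is finite by Corollary \ref{cor:arc}, and $Z=X[-s]$. We will show that, for any proper subset $A$ of $Z$,
\begin{equation}\label{eq:step}
f(B_{s-1}\cup A)\le d+h+\max_{b\in Z\smallsetminus A}f(B_{s-1}\cup A\cup\{b\}).
\end{equation}
Since $f(B_{s-1}\cup Z)=h$, this gives $f(B_{s-1})\le h+d_{-s}(d+h)$, as required.

Let $\kappa$ be the maximum in \eqref{eq:step}, which we may assume to be finite. For an admissible $\cL$, put $\cN=\cL^{(\kappa)}$ and $\cS=\langle B_{s-1}\cup A\rangle_\cL$. The subalgebra $\cK\bydef\cL[0]$ is contained in $\cS$. It is graded by $\ZZ$, with $\cK_0=0$, and $\cV\bydef\cL[-s]/\cS[-s]$ is a $\ZZ$-graded $\cK$-module with at most $d$ nonzero components. By Lemma \ref{lm:module}, the submodules $\cV^i\bydef\cK^i\cV$ vanish for $i\ge 2^d-1$.

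Let $\cM$ be a graded ideal of $\cL$ such that the image of $\cM[-s]$ in $\cV$ lies in $\cV^i$. Fix $b\in Z\smallsetminus A$, and let $\cU$ be the preimage in $\cL_b$ of the corresponding component of $\cV^{i+1}$. Then $[\cL_a,\cM_{b-a}]\subset\cU$ for all $a\in B_{s-1}\cup A$:

\smallskip

\noindent$\bullet$\quad If $a\in X[0]$, this follows from $\cK\cV^i=\cV^{i+1}$.

\smallskip

\noindent$\bullet$\quad If $a\in X[-j]$ with $1\le j\le s$, then $\cM_{b-a}\subset\cL[-(s-j)]\subset\cS$. As $\cL_a\subset\cS$, the bracket lies in $\cS_b\subset\cU$.

\smallskip

By Lemma \ref{lm:stabilizer}, the image of $[\cN,\cM][-s]$ lies in $\cV^{i+1}$. Applying this to the ideals $\gamma_i(\cN)$, we see that $\cN'\bydef\cN^{(d)}\subset\gamma_{2^d}(\cN)$ satisfies $\cN'[-s]\subset\cS$. We also have $\cN'[-j]\subset\cS$ for $0\le j<s$, so $\langle B_s\rangle_{\cN'}\subset\cS$. Since $\cN'$ is admissible, it follows that
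\[
\cL^{(\kappa+d+h)}=(\cN')^{(h)}\subset\langle B_s\rangle_{\cN'}\subset\cS.
\]
This proves \eqref{eq:step}.
\end{proof}

We can now combine the two parts of the argument.

\begin{theorem}\label{th:main}
Let $\cL$ be a $\ZZ\times\ZZ_q$-graded Lie algebra whose support is contained in a set $X$ of $d$ nonzero elements. Then, for any $0\le g\le q-1$,
\begin{equation}\label{eq:main}
\dl(\cL)\le d\,\prod_{s=1}^{g}(d_{-s}+1)\,\prod_{i=1}^{r}(D_i+1),
\end{equation}
where $d_j$, $r$ and $D_i$ are as in Section \ref{se:arc}.
\end{theorem}

\begin{proof}
The subalgebra $\langle B_0\rangle_\cL=\cL[0]$ is $\ZZ$-graded with trivial component of degree $0$, so its derived length is at most $d$ by Lemma \ref{lm:module}. Hence $\dl(\cL)\le f(B_0)+d$. Now apply Proposition \ref{pr:shortening} for $s=1,\ldots,g$, and then Corollary \ref{cor:arc}.
\end{proof}

\section{Bounds for the derived length}\label{se:bounds}

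It remains to choose $g$ and, in the most general case, the identification of the torsion subgroup with $\ZZ_q$.

\subsection{Cyclic groups}

\begin{theorem}\label{th:cyclic}
For all $n\ge2$, we have $k(n)\le n\cdot4^{\sqrt{n\log_2n}}$. As $n\to\infty$,
\[
\log_2k(n)\le(1+o(1))\sqrt{2n\log_2n}.
\]
\end{theorem}

\begin{proof}
Regard a $\ZZ_n$-grading as a grading by $\ZZ\times\ZZ_n$, with $X=\{0\}\times(\ZZ_n\smallsetminus\{\bar0\})$. Write $h=g+1$. Then $d=n-1$, $d_{-s}=1$ and $D_i\le h$. By \eqref{eq:main} and \eqref{eq:r},
\begin{equation}\label{eq:cyclic}
k(n)\le(n-1)\,2^{h-1}(h+1)^{\lceil n/h\rceil-1}\quad\text{for all }1\le h\le n.
\end{equation}
Let $x=\sqrt{n\log_2n}$ and take $h=\lceil x\rceil\le n$. Then $2^{h-1}\le2^x$. The last factor in \eqref{eq:cyclic} is $1$ if $h=n$, and otherwise it is at most $n^{n/x}=2^x$. This proves the first assertion. For the second, take $h=\lceil x/\sqrt2\,\rceil$ and note that $\log_2(h+1)=(\frac12+o(1))\log_2n$.
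\end{proof}

\begin{example}
For $n=2^{10}$, inequality \eqref{eq:cyclic} with $h=64$ gives $k(n)<2^{164}$, whereas Kreknin's bound is $2^{1023}-1$.
\end{example}

\subsection{Groups with bounded torsion}

\begin{theorem}\label{th:torsion}
Let $G$ be a group that contains no subgroup $\ZZ_p\times\ZZ_p$ with $p$ prime, and whose torsion elements have order at most $q$. If $\cL$ is a $G$-graded Lie algebra with $\cL_e=0$ and $d<\infty$ nonzero components, then
\[
\dl(\cL)\le d\,(d+1)^{2\sqrt q}.
\]
\end{theorem}

\begin{proof}
The bound increases with $d$ and $q$, so by Lemma \ref{lm:reduction} we may assume that $G=\ZZ\times\ZZ_q$. Take $g=\lceil\sqrt q\,\rceil-1$. Then $g<\sqrt q$, and $r<\sqrt q$ by \eqref{eq:r}. Each factor in the two products in \eqref{eq:main} is at most $d+1$.
\end{proof}

\subsection{The general case}

If $q$ is much larger than $d$, the support may be concentrated in a short arc. We will spread it out by an automorphism of $\ZZ_q$.

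\begin{lemma}\label{lm:units}
Let $0<\beta<1$, $g=\lfloor\beta q\rfloor$ and $c\in\ZZ_q$. The proportion of the units $u$ of $\ZZ_q$ such that $uc\in\{-\bar1,\ldots,-\bar g\}$ is at most $\beta\bigl(9+\log_2(1/\beta)\bigr)$.
\end{lemma}

\begin{proof}
There are no such units if $c=0$, so let $c$ have order $\nu>1$. Then $uc$ is uniformly distributed over the elements of order $\nu$. Hence the proportion in question is
\[
\rho=\frac{|\{v\in\ZZ\mid1\le v\le\beta\nu,\ \gcd(v,\nu)=1\}|}{\phi(\nu)},
\]
where $\phi$ is Euler's function. Let $\omega$ be the number of prime divisors of $\nu$. Since the $i$-th of them is at least $i+1$, we have $\nu/\phi(\nu)\le\omega+1$ and $\phi(\nu)\ge\omega!$. The trivial estimate and the inclusion--exclusion principle give, respectively,
\[
\rho\le\beta(\omega+1)\quad\text{and}\quad\rho\le\beta+2^\omega/\omega!.
\]
If $\omega<\max\{9,\log_2(1/\beta)\}$, the first inequality suffices. Otherwise $\omega!\ge4^\omega$, so the second gives $\rho\le\beta+2^{-\omega}\le2\beta$.
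\end{proof}

\begin{theorem}\label{th:general}
Let $G$ be a group that contains no subgroup $\ZZ_p\times\ZZ_p$ with $p$ prime. If $\cL$ is a $G$-graded Lie algebra with $\cL_e=0$ and $d<\infty$ nonzero components, then
\[
\dl(\cL)\le(d+1)^{9\sqrt d}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lm:reduction}, we may assume that $G=\ZZ\times\ZZ_q$. If $d\le1$, then $\cL$ is abelian, so let $d\ge2$. Put $\beta=1/\sqrt d$ and $g=\lfloor\beta q\rfloor\le q-1$, and let $X$ be the support.

We may relabel the components by an automorphism $(z,c)\mapsto(z,uc)$ of $G$. By Lemma \ref{lm:units}, the average of $\sum_{s=1}^gd_{-s}$ over all units $u$ is at most $\sqrt d\,(9+\frac12\log_2d)$. So, for a suitable $u$,
\[
\prod_{s=1}^g(d_{-s}+1)\le\prod_{s=1}^g2^{d_{-s}}\le2^{9\sqrt d}\,d^{\sqrt d/2}.
\]
Also, $r<q/(g+1)<\sqrt d$ by \eqref{eq:r}. Hence \eqref{eq:main} gives
\[
\dl(\cL)\le d\cdot2^{9\sqrt d}\,d^{\sqrt d/2}\,(d+1)^{\sqrt d}.
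\]
Since $d\le(d+1)^{\sqrt d}$ and $2^9\le3^6\le(d+1)^6$, the result follows.
\end{proof}

\begin{remark}
If $G$ contains $\ZZ_p\times\ZZ_p$, then the Pauli grading makes the simple algebra $\mathfrak{sl}_p(\CC)$ a $G$-graded algebra with trivial identity component and finite support. Thus Theorem \ref{th:general} covers all groups for which such gradings force solvability.
\end{remark}

\subsection{Automorphisms without fixed points}

\begin{corollary}\label{cor:automorphisms}
Let $\cL$ be a Lie algebra over a field $\FF$ and let $\varphi$ be an automorphism of $\cL$ with no nonzero fixed points. Suppose that $\varphi$ is annihilated by a nonzero polynomial and has $d$ distinct eigenvalues in the algebraic closure $\wb\FF$. Then:
\begin{enumerate}
\item[(i)] $\dl(\cL)\le(d+1)^{9\sqrt d}$;
\item[(ii)] if the group generated by the eigenvalues contains at most $q$ roots of unity, then $\dl(\cL)\le d(d+1)^{2\sqrt q}$;
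\item[(iii)] if $\varphi$ has finite order $n\ge2$, then $\dl(\cL)\le n\cdot4^{\sqrt{n\log_2n}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The generalized eigenspaces of $\varphi$ form a grading on $\cL\otimes_\FF\wb\FF$ by the subgroup of $\wb\FF^\times$ generated by the eigenvalues. The identity component is zero because $\varphi-1$ is injective. Finite subgroups of $\wb\FF^\times$ are cyclic, and in case (iii) the grading group embeds in $\ZZ_n$. Now apply Theorems \ref{th:general}, \ref{th:torsion} and \ref{th:cyclic}.
\end{proof}

\begin{corollary}
If a torsion-free locally nilpotent group admits an automorphism of order $n\ge2$ without nontrivial fixed points, then it is solvable of derived length at most $n\cdot4^{\sqrt{n\log_2n}}$.
\end{corollary}

\begin{proof}
Any finite subset lies in a finitely generated invariant subgroup, so we may assume that the group is nilpotent. The automorphism extends to the Mal'cev completion. It has no nontrivial fixed points there, since the completion is torsion-free and each of its elements has a positive power in the original group. Under the Mal'cev correspondence (see e.g.\ \cite{Khu}), the completion becomes a Lie algebra over $\QQ$ with the same derived length and the same automorphisms. Corollary~\ref{cor:automorphisms}(iii) completes the proof.
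\end{proof}

\begin{thebibliography}{EKR22}

\bibitem[BM55]{BM}
A.~Borel and G.~D.~Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. (2) \textbf{61} (1955), 389--405.

\bibitem[DR89]{DR}
V.~Dlab and C.~M.~Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math. \textbf{33} (1989), 280--291.

\bibitem[DEK25]{DEK}
C.~Draper, A.~Elduque and M.~Kochetov, \emph{Special pure gradings on simple Lie algebras of types $E_6$, $E_7$, $E_8$}, arXiv:2507.03762.

\bibitem[EK13]{EKmon}
A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

\bibitem[EKR21]{EKR}
A.~Elduque, M.~Kochetov and A.~Rodrigo-Escudero, \emph{Gradings on associative algebras with involution and real forms of classical simple Lie algebras}, arXiv:2105.13666.

\bibitem[Hig57]{Hig}
G.~Higman, \emph{Groups and rings having automorphisms without non-trivial fixed elements}, J. London Math. Soc. \textbf{32} (1957), 321--334.

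\bibitem[Kac90]{Kac}
V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Khu98]{Khu}
E.~I.~Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. \textbf{246}, Cambridge University Press, 1998.

\bibitem[Kre63]{Kre}
V.~A.~Kreknin, \emph{Solvability of Lie algebras with a regular automorphism of finite period}, Soviet Math. Dokl. \textbf{4} (1963), 683--685.

\bibitem[Mak21]{Mak}
N.~Yu.~Makarenko, \emph{Nilpotency of Lie type algebras with metacyclic Frobenius groups of automorphisms}, arXiv:2111.14649.

\bibitem[Moe15]{MoeNote}
W.~A.~Moens, \emph{A note on the structure of graded Lie algebras}, arXiv:1512.01697.

\bibitem[Moe16]{Moe}
W.~A.~Moens, \emph{Arithmetically-free group-gradings of Lie algebras}, arXiv:1604.03459.

\bibitem[Sha93]{Sha}
A.~Shalev, \emph{Automorphisms of finite groups of bounded rank}, Israel J. Math. \textbf{82} (1993), 395--404.

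\end{thebibliography}

\end{document}
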